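# Tight Bounds for the Configuration LP in Unrelated Machine Load Balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the configuration LP approximates load balancing on unrelated machines. For the sum of $k$th powers of the loads, Im and Li [SODA 2023] showed that Shmoys–Tardos rounding loses an explicit factor $\alpha_k$. We show that the integrality gap is at least $\alpha_k/3$ for every $k$, at least $(1/\sqrt2-o(1))\alpha_k$ for large $k$, and more than $5/4$ for $k=2$. For the makespan with at most $r$ jobs per machine, we show that the gap is $2-r^{-(1+o(1))r}$, and that Shmoys–Tardos rounding achieves this bound. In that setting, a ratio of the same form is achievable for the $L_k$-norm, uniformly in $k$.

## 1 Introduction

A set $J$ of jobs must be assigned to a set $M$ of machines. Job $j$ has size $p_{ij}\in(0,\infty]$ on machine $i$, and the load of a machine is the total size of its jobs. We minimize the $L_k$-norm of the loads. The case $k=\infty$ is the makespan.

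The standard algorithms round an LP, and their ratios approach 2 as $k$ grows. It is natural to try the configuration LP instead, since it captures every convex constraint that concerns a single machine. This paper measures what can be gained in this way.

### 1.1 Previous Work

**$L_k$-norms of machine loads.** Azar and Epstein [1] gave a 2-approximation, which Kumar et al. [11] improved for fixed $k$. Building on Kalaitzis, Svensson and Tarnawski [10], Im and Li [9] obtained the ratio $\alpha_k^{1/k}$, where
$$
\alpha_k=\sup_{m\in(0,1],\;y\in[0,1]}\frac{m\,(1+(1-m)y)^k+(1-m)\,((1-m)y)^k}{m+(1-m)y^k}. \tag{1}
$$
In particular, $\alpha_2=4/3$. They apply the rounding of Shmoys and Tardos [14] to a time-indexed LP. Their analysis leaves open how much a stronger relaxation can help.

**Makespan.** Lenstra, Shmoys and Tardos [12] gave a 2-approximation and proved that ratios below $3/2$ are NP-hard. Verschae and Wiese [15] showed that the configuration LP has gap 2. They also obtained better ratios in special cases, for example when the sizes lie in a narrow range or have a large common divisor. Azar, Panigrahi and Vardi [2] recently ruled out a polynomial-time $(2-\epsilon)$-approximation for general instances, assuming Almost-ETH.

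### 1.2 Our Results

Let $\Gamma_k$ be the integrality gap of the configuration LP for the sum of $k$th powers of the loads. The analysis in [9] gives $\Gamma_k\le\alpha_k$.

**Theorem 1.1** (Section 2). *For every real $k\ge1$ we have $\Gamma_k\ge\alpha_k/3$. As $k\to\infty$,*
$$
(1-o(1))\frac{2^k}{\sqrt{8ek}}\;\le\;\Gamma_k\;\le\;\alpha_k\;=\;(1+o(1))\frac{2^k}{\sqrt{4ek}} .
$$
*Moreover, $\Gamma_2>5/4$.*

Thus the gap for the $L_k$-norm is $2-\frac{\ln k}{k}+O(\frac1k)$. The ratio of [9] is optimal for this LP, including its second-order term.

The behavior changes when each machine holds few jobs. An *$r$-schedule* assigns at most $r$ jobs to each machine. No restriction is placed on the sizes.

**Theorem 1.2** (Section 3). *Fix $r\ge2$ and let $\delta=r^{-(r-1)}$. For each objective below, if an $r$-schedule exists, one can find in polynomial time an $r$-schedule within the stated factor of the best one:*

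- *(a) $2-\delta$ for the makespan;*
- *(b) $2-\delta/(1+\log_2 r)$ for the $L_k$-norm, for every fixed $k\ge1$.*

*Both guarantees hold against the configuration LP with configurations of at most $r$ jobs.*

One might expect the correct improvement over 2 to be of order $1/r$, the average size of a job on a full machine. For this LP it is far smaller.

**Theorem 1.3** (Section 4). *Let $q\ge2$ and $t\ge1$ be integers, and let $r=q+t$. There is an instance with all finite sizes in $[\frac1{2r},1]$ such that:*

- *the configuration LP is feasible for makespan 1, using configurations of at most $r$ jobs;*
- *every schedule has makespan at least $2-q^{-t}$.*

Taking $q=\lceil r/\ln r\rceil$ and combining with Theorem 1.2(a) determines the gap.

**Corollary 1.4.** *With at most $r$ jobs per machine, the configuration LP for the makespan has integrality gap $2-r^{-(1+o(1))r}$.*

These results settle questions about a relaxation, and fall short of settling the approximability of the problems. We do not improve the approximation ratio for unrestricted instances, and our lower bounds are not hardness results.

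### 1.3 Our Techniques

**$L_k$-norms of machine loads.** The bad case in [9] is a machine that fractionally holds either one big job or many small ones. After rounding, the small jobs remain when the big job arrives. We force this by giving the small jobs private overflow machines, an idea familiar from gap instances for makespan [15] and max-min allocation [4].

For a sum objective, the overflow machines also contribute to the LP value. If they are expensive enough to deter a second job, that contribution dilutes the gap. For large $k$ we therefore let them take two jobs, and deter only the third. Their LP cost is then negligible, and the gap loses only a factor $\sqrt2$.

**Makespan.** Apart from its largest job, the load produced by Shmoys–Tardos rounding is strictly dominated by a convex combination of configurations. This says that a certain covering LP has value less than 1. The coefficients of that LP count jobs and do not involve sizes, so Cramer's rule separates its value from 1.

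For the lower bound, we build a chain of $t$ load-preserving exchanges between almost equal jobs. Each exchange magnifies a difference in size by a factor $q$. A slack of order $q^{-t}$ per machine then lets the LP free an entire machine.

### 1.4 Other Related Work

Feng, Hu and Li [7] use convex programs with the same rounding for load balancing and Nash social welfare. For weighted Nash social welfare, Bei et al. [5] determined the gap of the configuration LP. General symmetric norms were introduced into load balancing by Chakrabarty and Swamy [6], and admit a $(2+\epsilon)$-approximation [8].

Bamas et al. [3] showed that beating 2 for the makespan implies a constant approximation for the Santa Claus problem. W. Li [13] obtained a constant in quasi-polynomial time for an important special case of that problem, using a relaxation stronger than the one studied here.

### 1.5 Organization of the Paper

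Section 2 defines the LP and proves Theorem 1.1. Sections 3 and 4 prove Theorems 1.2 and 1.3. The asymptotic evaluation of $\alpha_k$ is in Appendix A.

## 2 Integrality Gap for $L_k$-norms of Machine Loads

### 2.1 Linear Programming

A *configuration* of machine $i$ is a set $C\subseteq J$ of finite load $p_i(C)=\sum_{j\in C}p_{ij}$. The configuration LP has variables $z_{iC}\ge0$ and constraints
$$
\sum_C z_{iC}=1\quad(i\in M),\qquad \sum_i\sum_{C\ni j}z_{iC}=1\quad(j\in J). \tag{2}
$$
For finite $k$, it minimizes $\sum_{i,C}z_{iC}\,p_i(C)^k$. For a makespan target $T$, it asks for a solution supported on configurations of load at most $T$. We regard $z_i$ as a probability distribution over configurations.

### 2.2 The Instance

The parameters are a rational number $m=a/b\in(0,1/2]$, a number $h\in(0,1]$, and a number $c>0$.

- There are $b$ *main machines* and $a$ *big jobs*. A big job has size 1 on every main machine.
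- Each main machine has $b$ *small jobs* of its own, each of size $h/b$ on that machine.
- Each main machine has $a$ *overflow machines* of its own. Its small jobs have size $(c/a)^{1/k}$ on them.

All other sizes are infinite. Irrational sizes can be replaced by arbitrarily close rational ones.

Let $\phi$ be the piecewise linear function that agrees with $v\mapsto v^k$ on the nonnegative integers. For $n\ge0$ define
$$
G(n)=\min_{0\le v\le1/m}\Big[(n+h-hmv)^k+c\,\phi(v)\Big].
$$

**Lemma 2.1.** $\displaystyle \Gamma_k\ge\frac{m\,G(1)+(1-m)\,G(0)}{m+(1-m)h^k+c}$.

*Proof.* We first give an LP solution. With probability $m$, a main machine takes one uniformly random big job. Otherwise it takes all its small jobs. Each overflow machine takes one of its $b$ eligible jobs, uniformly at random.

A big job is covered to extent $bm/a=1$. A small job is covered to extent $(1-m)+a/b=1$. The cost is $b\,(m+(1-m)h^k+c)$.

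Now consider an integral schedule. Suppose a main machine receives $n$ big jobs and sends $av$ small jobs to its overflow machines. Its load is $n+h-hmv$. By convexity of $\phi$, its overflow machines cost at least $c\,\phi(v)$. Together these machines cost at least $G(n)$.

The expression defining $G$ is jointly convex in $(n,v)$, so $G$ is convex. Hence $G(n)\ge G(0)+n(G(1)-G(0))$ for every integer $n\ge0$. The values of $n$ sum to $a$ over the $b$ main machines. The total cost is therefore at least $a\,G(1)+(b-a)\,G(0)$. ∎

### 2.3 Analysis

Define
$$
\kappa=\frac{k\,2^{k-1}}{3^k-2^k}.
$$
Convexity of $v^k$ gives $\kappa\le1$. Also $\kappa\to0$ as $k\to\infty$.

**Lemma 2.2.** *If $c=\kappa m$, then $G(n)\ge(n+(1-2m)h)^k$ for $n\in\{0,1\}$.*

*Proof.* Let $X=n+(1-2m)h$, so $X\le2$. For $v\le2$, the first term in the definition of $G$ is already at least $X^k$.

For $v\ge2$, the tangent line at $X$ gives
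$$
(X-hm(v-2))^k\ge X^k-k\,2^{k-1}m\,(v-2).
$$
The slope of $\phi$ is at least $3^k-2^k$ in this range. Thus
$$
c\,\phi(v)\ge\kappa m\,(3^k-2^k)(v-2)=k\,2^{k-1}m\,(v-2).
$$
Adding the two inequalities proves the lemma. ∎

*Proof of Theorem 1.1.*

**Every $k$.** Take a rational $\mu\in(0,1]$ and $y\in(0,1]$, and put $s=(1-\mu)y$. Apply Lemmas 2.1 and 2.2 with $m=\mu/2$, $h=y$ and $c=\kappa m$.

The numerator in Lemma 2.1 is at least $\frac12\big(\mu(1+s)^k+(1-\mu)s^k\big)$. The denominator is
$$
\frac\mu2+\Big(1-\frac\mu2\Big)y^k+\frac{\kappa\mu}2\;\le\;\Big(1+\frac\kappa2\Big)\big(\mu+(1-\mu)y^k\big).
$$
Taking the supremum and using continuity in (1), we get $\Gamma_k\ge\alpha_k/(2+\kappa)\ge\alpha_k/3$.

**Large $k$.** Take $m=1/\lceil2k\rceil$, $h=m^{1/k}$ and $c=\kappa m$, and put $s=(1-2m)h$. The denominator is at most $(2+\kappa)m$. Since $1+s\ge2\sqrt s$, the numerator is at least
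$$
m\,2^ks^{k/2}=m\,2^k(1-2m)^{k/2}\sqrt m .
$$
Therefore
$$
\Gamma_k\ge\frac{2^k(1-2m)^{k/2}\sqrt m}{2+\kappa}=(1-o(1))\frac{2^k}{\sqrt{8ek}}.
$$
The estimate of $\alpha_k$ is Lemma A.1.

**The case $k=2$.** Take $m=1/4$, $h=9/20$ and $c=3/32$, so that $hm=9/80$.

For $n=1$, use $X^2\ge\frac52X-\frac{25}{16}$ and $\phi(v)\ge3v-2$. The terms in $v$ cancel because $\frac52hm=3c$. This leaves
$$
G(1)\ge\frac52\cdot\frac{29}{20}-\frac{25}{16}-\frac3{16}=\frac{15}8 .
$$
For $n=0$, use $X^2\ge\frac56X-\frac{25}{144}$ and $\phi(v)\ge v$. The terms in $v$ cancel because $\frac56hm=c$. This leaves
$$
G(0)\ge\frac38-\frac{25}{144}=\frac{29}{144}.
$$
Lemma 2.1 now gives
$$
\Gamma_2\ge\frac{119/192}{793/1600}=\frac{2975}{2379}>\frac54 .\qquad∎
$$

## 3 Rounding with a Bounded Number of Jobs per Machine

### 3.1 Algorithm

Solve the configuration LP with configurations of at most $r$ jobs. It has polynomial size for fixed $r$. For the makespan, use the least feasible target $T$, which is the load of some configuration.

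Set $x_{ij}=\sum_{C\ni j}z_{iC}$ and apply the rounding of [14], which we recall. On machine $i$, list the jobs by nonincreasing size. Starting at 0, give them consecutive left-open intervals of lengths $x_{ij}$. These intervals lie in $(0,r]$.

The *buckets* of the machine are $(\ell,\ell+1]$ for $\ell=0,\dots,r-1$. Match a job to a bucket to an extent equal to the length of their overlap. This fractional matching covers every job. It is therefore a convex combination of polynomially many integral matchings that cover every job.

Each of these matchings is an $r$-schedule, and we output the best one. It suffices to analyze a matching drawn at random from the convex combination.

### 3.2 Analysis

For a multiset $C$ of positive numbers, let $n_C(s)$ be the number of its elements that are at least $s$.

**Lemma 3.1.** *Let $r\ge2$, $d\ge1$ and $b_1\ge\dots\ge b_d>0$. Consider a finite family of multisets, each with at most $r$ elements and sum at most $\tau$. Suppose that weights $\lambda_C\ge0$ on this family satisfy*
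$$
\sum_C\lambda_C\le1,\qquad\sum_C\lambda_C\,n_C(b_\ell)>\ell\quad(\ell=1,\dots,d).
$$
*Then $b_1+\dots+b_d\le(1-r^{-d})\,\tau$.*

*Proof.* Consider the covering LP
$$
\min\Big\{\sum_C\mu_C\;:\;\sum_C\mu_C\,n_C(b_\ell)-s_\ell=\ell\ \ (\ell=1,\dots,d),\ \ \mu,s\ge0\Big\}.
$$
The assumed inequalities are strict, so we can scale $\lambda$ down slightly and keep them. Hence the optimum is less than 1.

For $\ell\ge2$, replace equation $\ell$ by its difference with the original equation $\ell-1$. This gives an equivalent integer system of full row rank. The column of $\mu_C$ now has nonnegative entries whose sum is $n_C(b_d)\le r$. The column of $s_\ell$ has $\ell_1$-norm at most $2\le r$.

By Hadamard's inequality, every basis has determinant of absolute value at most $r^d$. By Cramer's rule, an optimal basic solution $\mu$ has a common denominator that is at most $r^d$. Its value is less than 1, so
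$$
\sum_C\mu_C\le1-r^{-d}.
$$

Put $b_{d+1}=0$. For every $C$,
$$
\sum_{\ell}(b_\ell-b_{\ell+1})\,n_C(b_\ell)\le\int_0^\infty n_C(s)\,ds\le\tau .
$$
It follows that
$$
\sum_\ell b_\ell=\sum_\ell(b_\ell-b_{\ell+1})\,\ell\le\sum_C\mu_C\sum_\ell(b_\ell-b_{\ell+1})\,n_C(b_\ell)\le(1-r^{-d})\,\tau.\qquad∎
$$

Fix a machine $i$. Let $\Lambda$ be the load of a configuration drawn from $z_i$, and let $L$ be the load after rounding.

Following [9], let $f(y)$ be the size of the job whose interval contains $y$, or 0 if there is no such job. Define
$$
F(u)=\sum_{\ell=0}^{r-1}f(\ell+u),\qquad u\in(0,1).
$$
The size assigned to bucket $\ell$ is distributed as $f(\ell+U)$, where $U$ is uniform on $(0,1)$.

We use the following bounds from [9, Section 5]. They hold for any distribution over configurations with marginals $x_i$, since such a distribution is a feasible packing in the terminology of that paper:
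$$
\mathbb E[L^k]\;\le\;\int_0^1F(u)^k\,du\;\le\;\alpha_k\,\mathbb E[\Lambda^k]. \tag{3}
$$

Let $\tau(u)=\min\{\tau\ge0:\Pr[\Lambda>\tau]<u\}$. Then $\tau(U)$ has the same distribution as $\Lambda$.

**Lemma 3.2.** *For every $u\in(0,1)$, $F(u)\le(2-\delta)\,\tau(u/r)$.*

*Proof.* Put $\tau=\tau(u/r)$ and $b_\ell=f(\ell+u)$. We may assume $b_0>0$. Let $d\le r-1$ be the last index with $b_d>0$. Identify each configuration with the multiset of its sizes, and call it *light* if its load is at most $\tau$.

By the definition of $f$,
$$
\sum_C z_{iC}\,n_C(b_\ell)\ge\ell+u\qquad(0\le\ell\le d).
$$
Configurations that are not light have total weight less than $u/r$, and each has at most $r$ jobs. They contribute less than $u$ to this sum. Therefore
$$
\sum_{C\text{ light}}z_{iC}\,n_C(b_\ell)>\ell\qquad(0\le\ell\le d).
$$
For $\ell=0$, this says that some light configuration contains a job of size at least $b_0$. So $b_0\le\tau$. If $d\ge1$, Lemma 3.1 gives $b_1+\dots+b_d\le(1-\delta)\tau$. ∎

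*Proof of Theorem 1.2.*

(a) Here $\Lambda\le T$ always. Since $f$ is nonincreasing, every outcome of the rounding satisfies
$$
L\le\lim_{u\downarrow0}F(u)\le(2-\delta)\,T .
$$

(b) Lemma 3.2 and the first inequality of (3) give
$$
\mathbb E[L^k]\le(2-\delta)^k\int_0^1\tau(u/r)^k\,du\le r\,(2-\delta)^k\,\mathbb E[\Lambda^k]. \tag{4}
$$

We also have $\alpha_k\le2^{k-1}$. To see this, put $s=(1-m)y$ in (1). Since $(1+s)^k\le2^{k-1}(1+s^k)$, the numerator is at most $2^{k-1}(m+s^k)$. Moreover, $s^k\le(1-m)y^k$.

Sum (3) and (4) over the machines. The ratio $\rho$ for the $L_k$-norm then satisfies both
$$
\frac\rho2\le2^{-1/k}\qquad\text{and}\qquad\frac\rho2\le r^{1/k}\Big(1-\frac\delta2\Big).
$$
Raise the first inequality to the power $\log_2r$ and multiply it by the second. This eliminates $k$:
$$
(\rho/2)^{1+\log_2r}\le1-\delta/2.
$$
Bernoulli's inequality now gives $\rho\le2-\delta/(1+\log_2r)$. ∎

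## 4 A Matching Integrality Gap for the Makespan

Fix $q\ge2$ and $t\ge1$, and let $r=q+t$.

### 4.1 A Chain of Exchanges

There are $t+1$ job types. Type 0 has size $w$, and type $j\in\{1,\dots,t\}$ has size $w(1-q^{-j})$. We describe a multiset of jobs by its vector of type counts, and write $e_0,\dots,e_t$ for the unit vectors. Let
$$
\beta=(q-1)e_0+e_1+\dots+e_t .
$$
Choose $w$ so that $\beta+e_0-e_t$ has load exactly 1. This multiset has $r-1$ jobs and its largest job has size $w$, so $1/r\le w\le1$. Thus all sizes lie in $[\frac1{2r},1]$, and $\beta$ has load $1-wq^{-t}$.

Define
$$
\begin{aligned}
c_0&=\beta+q\,e_1-(q-1)e_0,\\
c_j&=\beta+q\,e_{j+1}-e_j-(q-1)e_0\qquad(1\le j<t),\\
c_t&=\beta+e_0-e_t .
\end{aligned}
$$
Each vector is nonnegative and contains at most $r$ jobs. For $j<t$, the vector $c_j$ has the same load as $\beta$, because
$$
q\,(1-q^{-(j+1)})=(1-q^{-j})+(q-1).
$$
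Hence every $c_j$ has load at most 1.

**Lemma 4.1.** *There are positive integers $\nu_0,\dots,\nu_t$ such that*
$$
\sum_{j}\nu_jc_j=\Big(1+\sum_j\nu_j\Big)\beta .
$$

*Proof.* Set $\nu_0=r-1$ and $\nu_j=q\nu_{j-1}-1$ for $1\le j\le t$. These numbers are positive. We must show that $\sum_j\nu_j(c_j-\beta)=\beta$.

In coordinate $j\ge1$, the left side equals $q\nu_{j-1}-\nu_j=1$, as required. Adding these $t$ equations gives
$$
(q-1)\sum_{j<t}\nu_j+\nu_0-\nu_t=t .
$$
So in coordinate 0, the left side equals
$$
\nu_t-(q-1)\sum_{j<t}\nu_j=\nu_0-t=q-1.\qquad∎
$$

### 4.2 The Instance

*Proof of Theorem 1.3.* Let $N=1+\sum_j\nu_j$.

- There are $N$ main machines and one big job, which has size 1 on each of them.
- Each main machine has $r$ jobs of its own of each type $\ell$, with the sizes given above.
- For each main machine and type $\ell$, there are $r-\beta_\ell$ overflow machines. The corresponding $r$ jobs have size 1 on them.

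All other sizes are infinite.

**The LP solution.** A main machine takes the big job alone with probability $1/N$. With probability $\nu_j/N$, it takes a uniformly random set of its own jobs with type counts $c_j$. Each overflow machine takes one of its $r$ eligible jobs, uniformly at random.

The big job is covered exactly once. By Lemma 4.1, a main machine takes $\beta_\ell$ jobs of type $\ell$ in expectation. Each such job is therefore covered to extent
$$
\frac{\beta_\ell}r+\frac{r-\beta_\ell}r=1.
$$
Every configuration used has load at most 1 and at most $r$ jobs.

**Integral schedules.** If an overflow machine receives two jobs, the makespan is at least 2. Otherwise, every main machine keeps at least $\beta_\ell$ jobs of each type $\ell$. The machine that receives the big job then has load at least $2-wq^{-t}\ge2-q^{-t}$. ∎

*Proof of Corollary 1.4.* Write the gap as $2-\delta_r$. Theorem 1.2(a) gives $\delta_r\ge r^{-(r-1)}$.

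The instance above has an $r$-schedule, since $\beta$ has $r-1$ jobs. With $q=\lceil r/\ln r\rceil$ and $t=r-q$, we have $t\ln q=(1-o(1))\,r\ln r$. Theorem 1.3 therefore gives $\delta_r\le q^{-t}=r^{-(1-o(1))r}$. ∎

## Appendix A. The Ratio $\alpha_k$ for Large $k$

**Lemma A.1.** $\alpha_k=(1+o(1))\,2^k/\sqrt{4ek}$.

*Proof.* In (1), write $s=(1-m)y$ and $D=m+(1-m)y^k$.

For the lower bound, take $m=y^k=1/k$. Then $D\le2m$. Since $1+s\ge2\sqrt s$, the ratio is at least
$$
2^{k-1}s^{k/2}=2^{k-1}(1-1/k)^{k/2}k^{-1/2},
$$
which has the claimed form.

For the upper bound, the second term of the numerator contributes at most 1 to the ratio. It remains to bound $m(1+s)^k/D$.

If $s\le1-(3\ln k)/k$, this quantity is at most $(1+s)^k\le2^kk^{-3/2}$.

Otherwise, the inequality of arithmetic and geometric means gives
$$
D\ge2\sqrt{m(1-m)y^k}=2\sqrt m\,s^{k/2}(1-m)^{-(k-1)/2}.
$$
Therefore
$$
\frac{m(1+s)^k}{D}\le2^{k-1}\sqrt{m(1-m)^{k-1}}\,\Big(\frac{1+s}{2\sqrt s}\Big)^k .
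$$
The last factor is $\big(1+O((1-s)^2)\big)^k=1+o(1)$. The expression $m(1-m)^{k-1}$ is largest at $m=1/k$, where it equals $(1+o(1))/(ek)$. ∎
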